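\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\vz}{\boldsymbol{z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\epsilon}
\newcommand{\Vol}{\mathrm{Vol}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qu}[thm]{Question}

\title{A short proof of the improved Gilbert--Varshamov bounds for hopping cyclic codes and optical orthogonal codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hopping cyclic code (HCC) of length $n$ is a union of orbits of size $n$ under the cyclic shift, and an optical orthogonal code (OOC) is a binary HCC of constant weight. Zhang, Shangguan, and Ge proved that, for minimum distance linear in $n$, both kinds of codes can exceed the Gilbert--Varshamov bound by a factor of order $n$. Their proof combines McDiarmid's inequality, estimates for the growth and the intersections of Hamming balls, and a theorem on locally sparse graphs.

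We give a short proof of both bounds whose only quoted tool is the Chernoff--Hoeffding bound. One estimate on random words with independent letters replaces the first two ingredients, and the graph theoretic fact that we need is proved directly. The argument gives an explicit constant, independent of the alphabet size and of the weight.
\end{abstract}

\section{Introduction}

How large can a $q$-ary code of length $n$ and minimum distance $d$ be? The benchmark for this question is the Gilbert--Varshamov (GV) bound. When $d$ is proportional to $n$, it is known that the GV bound can be beaten by a factor of order $n$, even by codes that are closed under cyclic shifts. The purpose of this paper is to give an elementary proof of that fact.

We first fix notation. Let $[q]=\{0,1,\ldots,q-1\}$, and let $d(\vx,\vy)$ be the Hamming distance between words $\vx,\vy\in[q]^n$. An {\it $(n,M,d)_q$-code} is a set of $M$ words of $[q]^n$ with pairwise distances at least $d$. The {\it cyclic shifts} of $\vx=(x_1,\ldots,x_n)$ are the words $\pi_i(\vx)=(x_{i+1},\ldots,x_{i+n})$, $0\le i\le n-1$, with subscripts read modulo $n$. They form the {\it orbit} $C(\vx)$. A code, linear or not, is {\it cyclic} if it is a union of orbits. The volumes of a ball of radius $t$ in $[q]^n$, and in the set of binary words of weight $w$, are respectively
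\[
\Vol_q(n,t)=\sum_{i=0}^{t}\binom ni(q-1)^i
\qquad\text{and}\qquad
\Vol(n,t;w)=\sum_{i=0}^{\lfloor t/2\rfloor}\binom wi\binom{n-w}{i}.
\]

\subsection{GV-type bounds}

\paragraph{Generic codes}
Gilbert \cite{Gil} and Varshamov \cite{Var} obtained $(n,M,d)_q$-codes with
\begin{equation}\label{eq:GV}
M\ge \frac{q^n}{\Vol_q(n,d-1)}.
\end{equation}
For $d$ linear in $n$, an extra factor of order $n$ was gained by Jiang and Vardy \cite{JV} for $q=2$, and by Vu and Wu \cite{VW} for all $q$. The same gain has recently been achieved with linear codes, by Yuan and Zhu \cite{YZ2} and, in the binary case, by Saglam \cite{Sag}. None of these codes is required to be cyclic.

\paragraph{Constant weight codes}
For binary codes of weight $w$, the analogue of \eqref{eq:GV} is Levenshtein's bound \cite{Lev}
\begin{equation}\label{eq:Lev}
M\ge\frac{\binom nw}{\Vol(n,d-1;w)}.
\end{equation}
Here the extra factor of order $n$ is due to Kim, Liu, and Tran \cite{KLT}.

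\paragraph{Non-linear cyclic codes}
Haviv, Langberg, Schwartz, and Yaakobi \cite{HLSY} reached the GV rate with binary cyclic codes of prime length. Niu, Xing, and Yuan \cite{NXY} came within a factor $1-o(1)$ of \eqref{eq:GV} for general alphabets and lengths. In the constant weight case, the bounds of Chung, Salehi, and Wei \cite{CSW} and of Yang and Fuja \cite{YF} are of GV type. Finally, Zhang, Shangguan, and Ge \cite{ZSG} showed that cyclic codes can exceed both \eqref{eq:GV} and \eqref{eq:Lev} by a factor of order $n$. These are the two theorems that we reprove.

\section{Main results}

\subsection{Hopping cyclic codes}

A cyclic $(n,M,d)_q$-code all of whose orbits have size $n$ is called a {\it hopping cyclic code}, or an $(n,M,d)_q$-HCC. The following is \cite[Theorem II.1]{ZSG}, with an explicit constant that does not involve $q$.

\begin{thm}\label{thm:hcc}
Let $\tau,\ee\in(0,1)$ and let $n\ge n_0(\tau,\ee)$. If $q\ge2$ and $d$ are integers with $\tau\le d/n\le 1-1/q-\ee$, then there is an $(n,M,d)_q$-HCC with
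\[
M\ge\frac{\tau^2\ee^2}{80}\cdot\frac{nq^n}{\Vol_q(n,d-1)}.
\]
\end{thm}

\subsection{Optical orthogonal codes}

An $(n,M,d)_2$-HCC whose words all have weight $w$ is called an {\it optical orthogonal code}, or an $(n,M,d;w)$-OOC.

\begin{thm}\label{thm:ooc}
Let $\tau,\ee\in(0,1)$ and let $n\ge n_0(\tau,\ee)$. If $p\in(0,1)$, and $pn$ and $d$ are integers with $\tau\le d/n\le 2p(1-p)-\ee$, then there is an $(n,M,d;pn)$-OOC with
\[
M\ge\frac{\tau^2\ee^2}{80}\cdot\frac{n\binom n{pn}}{\Vol(n,d-1;pn)}.
\]
\end{thm}

Taking $\ee=p(1-p)$ gives \cite[Theorem II.2]{ZSG}, where $d/n<p(1-p)$ is assumed. The wider range above matches the one that \cite{KLT} obtains, in terms of the Johnson distance, without the cyclic condition.

\begin{rem}
The proofs in \cite{ZSG} also need $n$ to be large, although the statements leave this implicit. Nothing is lost by this assumption. For $n<n_0$, any nonempty HCC or OOC has at least $n$ words, so it satisfies the bound with the constant $q^{-n_0}$. Hence the bounds hold, with a constant depending only on $\tau,\ee,q$, at every length for which a nonempty code exists.

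For small $n$ there may be no such code. Take $q=2$, $n=27$, $d=13$, and a codeword $\vx$ of weight $w$. The $26$ distances $d(\vx,\pi_i(\vx))$, $i\neq0$, are even, and their sum is $2w(27-w)\le26\cdot14$. So all of them equal $14$, and $\vx$ or its complement is a cyclic $(27,13,6)$ difference set, which does not exist \cite{Bau}.
\end{rem}

\subsection{Outline of the proofs and comparison with related works}

As in \cite{ZSG}, which adapts the approach of \cite{JV}, we look for an independent set in a graph whose vertices are orbits. Call a word {\it good} if it is at distance at least $d$ from each of its $n-1$ nontrivial shifts. The vertices are the orbits of good words, and two of them are joined if they contain words at distance less than $d$. There are three things to show:
\begin{enumerate}
\item[Step 1.] almost all words are good (this step goes back to \cite{HLSY,NXY});
\item[Step 2.] every neighborhood in the graph is exponentially sparse;
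\item[Step 3.] such a graph has an independent set that beats the greedy bound by a factor of order $n$.
\end{enumerate}

In \cite{ZSG} each step has its own tools, listed in Table~\ref{table}, and the estimates quoted for Step 2 rest in turn on concentration inequalities on slices of the cube. We carry out Steps 1 and 2 together. Send a word $\vx$ twice through a memoryless channel that makes about $d$ errors, and call the outputs $Y$ and $Z$. Their expected distance exceeds $d$ by $\Omega(n)$. By the Cauchy--Schwarz inequality, this expectation does not decrease if $Z$ is replaced by a shift of $Z$ or by a nontrivial shift of $Y$. So all these distances are at least $d$, except with exponentially small probability. The shifts of $Y$ give Step 1, and the shifts of $Z$ give Step 2. We never estimate the volume of a ball or of an intersection of balls, and the two theorems differ only in the choice of the channel.

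\begin{table}[h]
\renewcommand{\arraystretch}{1.5}
\caption{The ingredients of the two proofs}\label{table}
\centering
\begin{tabular}{|c|p{8cm}|p{4.2cm}|}
\hline
 & Zhang, Shangguan, and Ge \cite{ZSG} & This paper\\\hline
Step 1 & McDiarmid's inequality, with Stirling's formula for OOCs & Lemma~\ref{lem:shift} (proved below)\\\hline
Step 2 & splitting each neighborhood in two, then the growth and intersection estimates of \cite[Lemmas 4.2 and 4.3]{KLT} & Lemma~\ref{lem:shift} again\\\hline
Step 3 & the coloring theorem of Hurley and Pirot \cite{HP} & Lemma~\ref{lem:graph} (proved below)\\\hline
\end{tabular}
\end{table}

Several ideas are borrowed. Trading a uniform distribution for a product distribution at polynomial cost is standard in the method of types \cite{Csi}. Over a finite field, the fact that independent random points of two balls are rarely close was used by Guruswami, H{\aa}stad, and Kopparty \cite{GHK}; see also \cite[Lemma 3.3]{YZ1}. The bound needed in Step 3 is essentially that of Ajtai, Koml\'os, and Szemer\'edi \cite{AKS} and Shearer \cite{She83}. Our proof of it is a shortened form of the hard-core model argument of Davies, de Joannis de Verclos, Kang, and Pirot \cite{DJKP}, which builds on \cite{She95,Alon,DJPR}. We keep their distribution and their conditioning, and use a union bound in place of their second convexity estimate and the ensuing optimization. The main contribution here is the joint treatment of Steps 1 and 2.

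Section~\ref{sec:appl} records two consequences of Theorem~\ref{thm:hcc}. Section~\ref{sec:lemmas} contains the lemmas, Sections~\ref{sec:hcc} and~\ref{sec:ooc} prove the two theorems, and Section~\ref{sec:con} closes with a question.

\section{Applications of the main results}\label{sec:appl}

The two applications in \cite{ZSG} carry over with the explicit constant, by the same deduction. A set $F\subseteq[q]^n$ is a {\it frequency hopping sequence set} with correlation at most $h$ (see \cite{NXY}) if, for $\vx,\vy\in F$ and $0\le i\le n-1$, the words $\vx$ and $\pi_i(\vy)$ agree in at most $h$ places, unless $\vx=\vy$ and $i=0$. It is {\it $\kappa$-weakly mutually uncorrelated} \cite{YKGM} if, for $\kappa\le\ell\le n-1$, no word of length $\ell$ is both a prefix of a member of $F$ and a suffix of a member of $F$.

\begin{prop}
Under the hypotheses of Theorem~\ref{thm:hcc}, there is a code $F\subseteq[q]^n$ with minimum distance at least $d$ and
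\[
|F|\ge\frac{\tau^2\ee^2}{80}\cdot\frac{q^n}{\Vol_q(n,d-1)}
\]
that is a frequency hopping sequence set with correlation at most $n-d$ and is $(n-d+1)$-weakly mutually uncorrelated.
\end{prop}

\begin{proof}
Let $F$ contain one word from each orbit of the HCC in Theorem~\ref{thm:hcc}, and let $\vx,\vy\in F$. Unless $\vx=\vy$ and $i=0$, the words $\vx$ and $\pi_i(\vy)$ are distinct members of the HCC, so they agree in at most $n-d$ places. If a prefix of $\vx$ of length $1\le\ell\le n-1$ is a suffix of $\vy$, then $\vx$ and $\pi_{n-\ell}(\vy)$ agree in their first $\ell$ places, whence $\ell\le n-d$.
\end{proof}

\section{Some useful lemmas}\label{sec:lemmas}

\subsection{Independent sets in locally sparse graphs}

For a graph $G=(V,E)$, let $\alpha(G)$ be the largest size of an independent set, and let $N[v]$ consist of the vertex $v$ and its neighbors.

\begin{lem}\label{lem:graph}
Let $G=(V,E)$ be a finite graph with $V\neq\emptyset$, and let $D,K\ge1$. Suppose that every $v\in V$ satisfies
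\[
|N[v]|\le D\qquad\text{and}\qquad\sum_{u\in N[v]}|N[u]\cap N[v]|\le\frac{D^2}{K}.
\]
Then $\alpha(G)\ge\frac{|V|}{4D}\ln K$.
\end{lem}

\begin{proof}
Put $\lambda=\sqrt K/D$, and choose an independent set $I$ with probability proportional to $\lambda^{|I|}$. Fix a vertex $v$ and condition on $J=I\setminus N[v]$. Let $U$ be the set of vertices of $N[v]$ with no neighbor in $J$; note that $v\in U$. Given $J$, the set $I\cap N[v]$ ranges over the independent subsets $S$ of $U$, with probability proportional to $\lambda^{|S|}$. These weights add up to at most $(1+\lambda)^{|U|}\le e^{\lambda|U|}$. Writing $p_u=\Pr[u\in I\mid J]$ and considering $S=\{v\}$, we get
\begin{equation}\label{eq:center}
p_v\ge\lambda e^{-\lambda|U|}.
\end{equation}

For $u\in U$, deleting $u$ is a bijection from the sets $S$ that contain $u$ to those that miss $N[u]$. Hence $p_u=\lambda\Pr[I\cap U\cap N[u]=\emptyset\mid J]$. This shows first that $p_u\le\lambda$ for all $u\in U$, and then, by the union bound, that $p_u\ge\lambda(1-\lambda|U\cap N[u]|)$. Summing over $u\in U$ gives
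\begin{equation}\label{eq:nbhd}
\E\big[\,|I\cap N[v]|\;\big|\;J\big]\ge\lambda|U|-\lambda^2D^2/K=\lambda|U|-1.
\end{equation}

Now average over $J$ and over a uniformly random $v$, and put $t=D\,\E|I|/|V|$. The left side of \eqref{eq:nbhd} has average at most $t$, since each vertex lies in at most $D$ of the sets $N[v]$. So $\lambda|U|$ has average at most $t+1$. The left side of \eqref{eq:center} has average $t/D$, so $t/D\ge\lambda e^{-t-1}$ by convexity. As $et\le e^t$, we obtain $\sqrt K\le te^{t+1}\le e^{2t}$. Thus $t\ge\frac14\ln K$, and the lemma follows from $\alpha(G)\ge\E|I|$.
\end{proof}

\subsection{Sums of independent indicators}

We use two textbook facts.

\begin{lem}\label{lem:binomial}
\begin{itemize}
\item[{\rm(i)}] If $\xi$ is a sum of at most $n$ independent $\{0,1\}$-valued random variables and $t>0$, then $\Pr[\xi\le\E\xi-t]\le e^{-2t^2/n}$.
\item[{\rm(ii)}] If $0<k<m$ are integers and $\xi$ is binomial with parameters $m$ and $k/m$, then $\Pr[\xi=k]\ge1/(m+1)$.
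\end{itemize}
\end{lem}

\begin{proof}
Part (i) is the Chernoff--Hoeffding bound \cite{Hoe}. In (ii), the ratio $\Pr[\xi=j]/\Pr[\xi=j-1]=\frac{(m-j+1)k}{j(m-k)}$ is at least $1$ exactly when $j\le k$, so $k$ is the likeliest of the $m+1$ values.
\end{proof}

\subsection{Random words and their cyclic shifts}

\begin{lem}\label{lem:shift}
Let $Y$ be a random word in $[q]^n$ with independent letters, and let $Z$ be an independent copy of $Y$. Suppose that $\E\,d(Y,Z)\ge d+\gamma n$, where $\gamma>0$. Then each of the events
\[
d(Y,\pi_i(Y))<d\quad(1\le i\le n-1),\qquad\qquad d(Y,\pi_i(Z))<d\quad(0\le i\le n-1)
\]
has probability at most $3e^{-2\gamma^2n/9}$.
\end{lem}

\begin{proof}
Let $\mu_j\in\mathbb R^q$ be the distribution of $Y_j$. The distance in question is the sum over $j$ of the indicators of $Y_j\ne Y_{j+i}$, or of $Y_j\neq Z_{j+i}$. Each indicator compares two independent letters, so by the Cauchy--Schwarz inequality the distance has mean
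\[
n-\sum_{j=1}^n\langle\mu_j,\mu_{j+i}\rangle\ \ge\ n-\sum_{j=1}^n\langle\mu_j,\mu_j\rangle\ =\ \E\,d(Y,Z)\ \ge\ d+\gamma n.
\]
Each indicator shares a variable with at most two others. We can therefore divide the indicators greedily into three groups so that no variable is shared within a group, which makes the members of each group independent. If the distance is less than $d$, then the sum of some group is at least $\gamma n/3$ below its mean. Now apply Lemma~\ref{lem:binomial}(i) to each group.
\end{proof}

\section{Proof of Theorem \ref{thm:hcc}}\label{sec:hcc}

We carry out Steps 1--3 in a form that serves both theorems. Let $d\ge1$, and let $X\subseteq[q]^n$ be nonempty and closed under cyclic shifts. Assume that the balls $B(\vx)=\{\vy\in X:d(\vx,\vy)<d\}$, $\vx\in X$, all have the same size $D$.

\begin{lem}\label{lem:main}
Let $\gamma>0$ and $n\ge n_1(\gamma)$. Suppose that for each $\vx\in X$ there is a random word $Y\in[q]^n$ with independent letters such that
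\begin{itemize}
\item[{\rm(a)}] $\Pr[Y=\vy]\ge\frac1{(n+1)^2D}$ for every $\vy\in B(\vx)$;
\item[{\rm(b)}] $\E\,d(Y,Z)\ge d+\gamma n$, where $Z$ is an independent copy of $Y$.
\end{itemize}
Then $X$ contains an $(n,M,d)_q$-HCC with $M\ge\frac{\gamma^2}{20}\cdot\frac{n|X|}{D}$.
\end{lem}

\begin{proof}
Put $\eta=3e^{-2\gamma^2n/9}$ and $K=1/(n(n+1)^4\eta)$. For large $n$ we have $K>1$.

{\it Step 1.} Let $A$ be the set of good words of $X$, that is, those $\vy\in X$ with $d(\vy,\pi_i(\vy))\ge d$ for all $1\le i\le n-1$. For each $\vx\in X$, the corresponding word $Y$ fails to be good with probability at most $n\eta$, by (b) and Lemma~\ref{lem:shift}. So (a) gives
\[
|B(\vx)\setminus A|\le(n+1)^2D\cdot n\eta\le D/K.
\]
Every word of $X$ lies in exactly $D$ balls, so summing over $\vx$ yields $|X\setminus A|\le|X|/K$.

{\it Step 2.} The set $A$ is a union of $|A|/n$ orbits of size $n$. Let $G$ be the graph on these orbits in which distinct $C(\vy)$ and $C(\vz)$ are adjacent if
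\begin{equation}\label{eq:close}
d(\vy,\pi_i(\vz))<d\quad\text{for some }0\le i\le n-1.
\end{equation}
Shifts preserve distances, so \eqref{eq:close} is symmetric and does not depend on the representatives. It also holds when the two orbits coincide. The union of the orbits in an independent set of $G$ is an HCC with minimum distance at least $d$.

Fix a vertex $v=C(\vx)$. Every orbit in $N[v]$ has a representative in $B(\vx)$. Hence $|N[v]|\le D$, and $\sum_{u\in N[v]}|N[u]\cap N[v]|$ is at most the number of pairs $(\vy,\vz)\in B(\vx)^2$ that satisfy \eqref{eq:close}. By (a), $(Y,Z)$ equals any given such pair with probability at least $1/((n+1)^4D^2)$. By Lemma~\ref{lem:shift}, $(Y,Z)$ satisfies \eqref{eq:close} with probability at most $n\eta$. So there are at most $(n+1)^4D^2\cdot n\eta=D^2/K$ such pairs.

{\it Step 3.} Lemma~\ref{lem:graph} now gives an HCC of size
\[
n\,\alpha(G)\ge\frac{|A|}{4D}\ln K\ge\Big(1-\frac1K\Big)\frac{|X|}{4D}\ln K=\Big(\frac{\gamma^2}{18}-o(1)\Big)\frac{n|X|}{D}.
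\]
The $o(1)$ term depends only on $n$ and $\gamma$, so the lemma follows.
\end{proof}

To obtain Theorem~\ref{thm:hcc} we use the $q$-ary symmetric channel.

\begin{proof}[Proof of Theorem \ref{thm:hcc}]
Take $X=[q]^n$, $D=\Vol_q(n,d-1)$, $\gamma=\tau\ee/2$, and $n\ge\max\{n_1(\gamma),4/\gamma\}$, so that $d\ge8$. Put $\delta=(d-1)/n$ and $\theta=1-1/q$. Then $0<\delta/\theta\le1-\ee$. Given $\vx$, form $Y$ by changing each letter independently, with probability $\delta$, to a uniformly random different letter.

A word at distance $t$ from $\vx$ has probability $\big(\frac{\delta}{q-1}\big)^t(1-\delta)^{n-t}$, which decreases with $t$ because $\delta<\theta$. There are at most $D$ words with $t=d-1$, and their total probability is at least $1/(n+1)$ by Lemma~\ref{lem:binomial}(ii). Thus each of them, and hence each word of $B(\vx)$, has probability at least $1/((n+1)D)$. This gives (a). For (b),
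\[
\E\,d(Y,Z)=n\Big(1-(1-\delta)^2-\frac{\delta^2}{q-1}\Big)=(d-1)\Big(2-\frac\delta\theta\Big)\ge(d-1)(1+\ee)\ge d+2\gamma n-2\ge d+\gamma n.
\]
Lemma~\ref{lem:main} applies, and $\gamma^2/20=\tau^2\ee^2/80$.
\end{proof}

\section{Proof of Theorem \ref{thm:ooc}}\label{sec:ooc}

Here we use a binary channel that preserves the weight on average. Its output need not lie in $X$, and Lemma~\ref{lem:main} does not require it to.

\begin{proof}[Proof of Theorem \ref{thm:ooc}]
Let $X$ be the set of binary words of weight $w=pn$, so that $D=\Vol(n,d-1;w)$. Again take $\gamma=\tau\ee/2$ and $n\ge\max\{n_1(\gamma),4/\gamma\}$. Put $k=\lfloor(d-1)/2\rfloor\geq1$, $a=k/w$, and $b=k/(n-w)$. Then
\[
a+b=\frac{2k/n}{2p(1-p)}\le1-\ee.
\]
Given $\vx\in X$, form $Y$ by flipping, independently, each one with probability $a$ and each zero with probability $b$.

The ball $B(\vx)$ consists of the words obtained by flipping $t$ ones and $t$ zeros, where $0\le t\le k$. Such a word has probability $a^t(1-a)^{w-t}b^t(1-b)^{n-w-t}$, which decreases with $t$ because $ab<(1-a)(1-b)$. There are at most $D$ words with $t=k$, and their total probability is at least $1/((w+1)(n-w+1))\ge1/(n+1)^2$ by two applications of Lemma~\ref{lem:binomial}(ii). This gives (a). For (b),
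\[
\E\,d(Y,Z)=2wa(1-a)+2(n-w)b(1-b)=2k(2-a-b)\ge(d-2)(1+\ee)\ge d+2\gamma n-4\ge d+\gamma n.
\]
Lemma~\ref{lem:main} gives an HCC inside $X$, that is, an OOC, of the required size.
\end{proof}

\section{Conclusions}\label{sec:con}

Both theorems of \cite{ZSG} follow from a Chernoff bound for two noisy copies of a word, together with a short computation on a random independent set. We made no attempt to optimize the constant. The order of the gain is limited by the method, since Lemma~\ref{lem:graph} yields a factor $\frac14\ln K$ and $K\le D^2\le q^{2n}$.

\begin{qu}
For $q=2$ and $d/n$ tending to a constant in $(0,1/2)$, are there hopping cyclic codes that exceed \eqref{eq:GV} by a factor growing faster than $n$?
\end{qu}

\end{document}
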